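\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{examples*}{Examples}

\newcommand{\bc}{\mathbb C}
\newcommand{\sss}{S^2\!\times\!S^2}
\newcommand{\sts}{S^2\widetilde\times S^2}
\newcommand{\cs}{\,\#\,}
\newcommand{\del}{\partial}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Undoing Seifert Dehn twists in $4$-manifolds \\ with one stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dehn twist along a Seifert fibered $3$-manifold with base $S^2$, embedded in any smooth simply-connected $4$-manifold $X$, is shown to be smoothly isotopic to the identity in $X\cs\sss$ if the twist is even, and in $X\cs\sts$ if it is odd. Its square is always isotopic to the identity in $X\cs\sss$.
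\end{abstract}

\maketitle

\parskip 3pt

\section{Introduction}

Let $X$ be a compact simply-connected $4$-manifold, closed or bounded by a homology sphere. By work of Quinn \cite{quinn,gghkp}, Saeki \cite{saeki} and Orson--Powell \cite{op}, a diffeomorphism of $X$ that fixes the boundary and acts trivially on homology becomes smoothly isotopic to the identity after enough {\it stabilizations}, that is, connected sums with $\sss$. Natural examples come from circle actions. If the circle acts on a closed $3$-manifold $Y$, and $Y\times[-1,0]$ is embedded in $X$, then the {\it Dehn twist} along $Y$ is the map
$$\tau(y,r)=(e^{2\pi i r}y,\,r),$$
smoothed and extended by the identity. It will be called a {\it Seifert twist} if the action is effective and has no fixed points, and the orbit space is a $2$-sphere (as it must be when $Y$ is a rational homology sphere). It is a {\it boundary twist} if $Y$ is parallel to $\del X$.

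These twists have become a major source of exotic diffeomorphisms. Kronheimer and Mrowka \cite{km} showed that the twist along the neck of $K3\cs K3$ is nontrivial, and Lin \cite{lin} that it remains so after one stabilization. Konno, Mallick and Taniguchi \cite{kmt} found the first exotic twists along Brieskorn spheres, including two boundary twists that survive one stabilization. Boundary twists are now known to have infinite order on positive definite fillings of Brieskorn spheres \cite{kpt} and on most Milnor fibers \cite{klmm1,klmm2}; see \cite{miyazawa,konno} for further examples. A question of Kronheimer, recorded in \cite[Question 1.6]{kmt}, asks {\it how many stabilizations it takes to undo such a twist}. The twist along a $3$-sphere dies after summing with $\bc P^2$ \cite{giansiracusa}, but for Seifert twists in general no bound independent of $X$ and $Y$ seems to have been known, whichever sphere bundle is used to stabilize. Indeed an early version of \cite{kpt:lattice} announced a Seifert twist surviving two stabilizations (see \cite{konno:survey}), though this is not among the results stated in its current version.

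It is shown here that a single summand always suffices, provided it is chosen according to a parity. Carrying a tangent frame of $X$ once around by the action gives a loop in the oriented frame bundle $\Fr(X)$. Call $\tau$ {\it even} if this loop is null-homotopic, and {\it odd} otherwise. Every twist in a nonspin manifold is even, as is every twist along a Brieskorn sphere with odd multiplicities. Even twists die after summing with $\sss$, and odd ones after summing with the twisted bundle $\sts$. The examples in \cite{lin,kmt} that survive a stabilization are odd, so this distinction is necessary. The square of an odd twist also dies after summing with one $\sss$. The number of {\sl untwisted} summands needed for an odd twist itself is not determined here; it can be infinite when $\del X$ is disconnected.

The guiding idea is due to Auckly, Kim, Melvin, Ruberman and Schwartz \cite{akmrs}, who found the same dichotomy for surfaces: one summand supplies an embedded dual sphere of square zero, and the light bulb theorem of Gabai \cite{gabai} then supplies an isotopy. Here the sphere is dual to a disk bounded by a regular orbit of $Y$. The new point is that the twist can then be factored, with one factor for each exceptional orbit, so that the same dual sphere serves for each factor in turn. The factors in Step 2 below are relatives of Gompf's fishtail twists \cite{gompf}, and Step 3 involves the barbell maps of Budney and Gabai \cite{budney-gabai}. In Step 4, the use of a dual sphere to reduce an isotopy problem to one about circles is in the spirit of Kosanovi\'c and Teichner \cite{kt}, and the descent on multiplicities is reminiscent of Pao's work \cite{pao}.

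\section{One summand suffices}

All manifolds are smooth, and diffeomorphisms and isotopies of $4$-manifolds fix the boundary. A diffeomorphism is called {\it trivial} if it is smoothly isotopic to the identity.

\begin{theorem*}
Let $\tau$ be a Seifert twist in a compact simply-connected $4$-manifold $X$. If $\tau$ is even, then it is trivial in $X\cs\sss$ $($with the sum formed away from the support of $\tau)$. If $\tau$ is odd, then it is trivial in $X\cs\sts$, and $\tau^2$ is trivial in $X\cs\sss$.
\end{theorem*}

\proof
Extend the embedding to $Y\times[-1,1]$, and set $I=[0,1]$, so that $\tau$ is the identity on $Y\times I$. The plan is to realize the stabilization as a surgery on a regular orbit in $Y\times I$ (Step 1). In the surgered manifold, $\tau$ or $\tau^2$ will be written as a product of {\it local classes}, each supported in a surgered neighborhood of one exceptional orbit (Steps 2 and 3). Since circles cannot knot in $X$, each of these neighborhoods can be moved into a $4$-ball, where it is compared with a linear action (Step 4).

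\step{Step 1: Stabilizing by surgery.}
First recall why the stabilization $f\cs\id$ of a diffeomorphism $f$ of $X$ is well defined (cf.\ \cite[Theorem 5.3]{akmr}). One isotopes $f$ to fix a $4$-ball $B$ pointwise, and extends by the identity over a punctured sphere bundle glued in place of $B$. Since $\pi_1\Fr(X)$ is generated by a rotation, two choices of isotopy give results that differ at most by the twist along $\del B$ for this rotation. That twist is trivial in the punctured bundle, because the rotation extends to a circle action spinning the fibers. Moving $B$ only conjugates the result. Thus the triviality of $f\cs\id$ depends only on the isotopy class of $f$.

For a framed circle $\gamma\subset X$, let $X_\gamma$ be the result of replacing $S^1\times D^3$ by $D^2\times S^2$, and let $T=0\times S^2$ be the belt sphere. As $X$ is simply-connected, the surgery takes place inside some $4$-ball $B$. The surgered ball $B_\gamma$ is a punctured $S^2$-bundle over $S^2$, and is a regular neighborhood of the fiber $T$ together with a section $S$. The tangent vector and the framing of $\gamma$ determine a loop in $\Fr(X)$. If $X$ is spin, the bundle is trivial exactly when this loop is essential. If $X$ is not spin, then $B$ can be chosen so that the bundle is trivial \cite[\S5.2]{gs}.

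Suppose that $f$ is the identity near $\gamma$, and that the induced diffeomorphism $f_\gamma$ of $X_\gamma$ is trivial. Then $f\cs\id$ is trivial in the corresponding connected sum. To see this, use the light bulb theorem \cite[Theorem 1.2]{gabai}: in a simply-connected $4$-manifold, two homotopic embedded spheres that meet an embedded sphere $T$ of square zero transversely in one point, and that coincide near $T$, are ambiently isotopic fixing a neighborhood of $T$. This applies to $S$ and $f_\gamma(S)$, so $f_\gamma$ is isotopic, fixing a neighborhood of $T$, to a diffeomorphism $g$ with $g(S)=S$. Diffeomorphisms of the $2$-disk fixing its boundary are trivial \cite{smale}, and $\pi_2SO(2)=0$, so a further such isotopy makes $g$ the identity near $S\cup T$, and hence on $B_\gamma$. Since $X_\gamma-T=X-\gamma$, these isotopies descend to an isotopy of $X$ from $f$ to a map $f'$ fixing $B$. Then $f'\cs\id=g$ is trivial, as required.

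Now let $\gamma$ be a regular orbit in $Y\times\{\frac12\}$. Up to homotopy it has two framings: the {\it invariant} one, preserved by the action, and the other, which will be called {\it twisted}. The loop in $\Fr(X)$ determined by the invariant framing is the one that defines the parity of $\tau$. It therefore suffices to prove the following, regardless of parity.
\begin{itemize}
\item[\bf A)] For the twisted framing, $\tau$ is trivial in $X_\gamma$.
\item[\bf B)] For the invariant framing, $\tau^2$ is trivial in $X_\gamma$.
\end{itemize}

\step{Step 2: Factoring $\tau$.}
For coprime integers $p\ge2$ and $q$, let $V_{p,q}$ be the solid torus $S^1\times D^2$ with the action $t(a,b)=(t^pa,t^qb)$. Its core is an exceptional orbit of multiplicity $p$, and $z=b^pa^{-q}$ is an orbit map onto the unit disk. Choose disjoint neighborhoods $V_1,\dots,V_k$ of this form for the exceptional orbits of $Y$. After conjugating $b$ where necessary to match orientations, identify the orbit space with the Riemann sphere, with coordinate $\zeta$, so that the orbit map $\pi$ is a submersion along regular orbits and is given on $V_j$ by $\zeta=c_j+z$, where $c_j=3j$.

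Let $E$ be the line bundle of degree one over this sphere whose holomorphic sections are the polynomials in $\zeta$ of degree at most one. Give it a Hermitian metric in which the section $1$ has unit length over the disks $\pi(V_j)$. Call a smooth section $f$ of $E$ {\it admissible} if it has just one zero, which is transverse and is not one of the $c_j$. For such an $f$, put $s=|u|^2-|v|^2$ and define
$$N_f=\big\{(y,u,v)\ :\ y\in Y,\ u\in\bc,\ v\in E_{\pi(y)},\ uv=f(\pi(y)),\ |s|\le1\big\}\big/S^1,$$
where $t(y,u,v)=(ty,t^{-1}u,tv)$. The equation is cut out transversely because the zero of $f$ is transverse, and the action is free because $u\ne0$ over each $c_j$. So $N_f$ is a smooth compact $4$-manifold, varying smoothly with $f$. Its two ends do not depend on $f$. The map $[y,u,v]\mapsto(u/|u|)y$ identifies the top $s=1$ with $Y$, and $[y,u,v]\mapsto[y,v/|v|]$ identifies the bottom $s=-1$ with
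$$Y^-=\{(y,e):e\in E_{\pi(y)},\ |e|=1\}/S^1.$$

Where $f\neq0$, the map $[y,u,v]\mapsto((u/|u|)y,s)$ identifies $N_f$ with the corresponding part of $Y\times[-1,1]$. Over a small disk about the zero, choose a section of $\pi$ and a unitary trivialization of $E$, and use $f$ as the coordinate on the disk. There $N_f$ becomes the part of $\bc^2$ where $|uv|$ is small and $|s|\le1$. Thus $s$ is a Morse function with one critical point, and $N_f$ is a collar on $Y$ with a $2$-handle attached along the orbit $\gamma$ over the zero of $f$. The core of this handle is $v=0$. The boundary of the parallel disk $v=\varepsilon$ projects to a circle $f=\varepsilon u$ that winds once around the zero, so the framing differs by one from the invariant framing.

For admissible sections $f$ and $g$, let $X(f,g)$ be obtained from $X$ by replacing $Y\times I$ with $N_f\cup_{Y^-}N_g$, the top of $N_f$ being glued to $Y\times0$. Doubling a $2$-handle attachment performs a surgery on the attaching circle, so $X(f,f)=X_\gamma$ for the twisted framing. A loop of pairs $(f,g)$ gives a bundle over the circle that is trivialized outside $Y\times I$, and so has a monodromy. Freely homotopic loops have monodromies that are conjugate by a diffeomorphism which is the identity outside $Y\times I$. Two kinds of loops are needed.

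The first is the {\it scalar loop} $(e^{i\theta}f,g)$. The diffeomorphisms $N_f\to N_{e^{i\theta}f}$ given by $[y,u,v]\mapsto[y,e^{i\theta}u,v]$ are the identity on $Y^-$, and act by $e^{i\theta}$ on $Y$. Hence the monodromy of this loop is $\tau^{\pm1}$.

The second is local. Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. For $|w|=\frac14$, the function
$$f_w(z)=z-\chi(|z|)\,w$$
vanishes only at $z=w$, and equals $z$ near the unit circle. Applying the construction above to $V_{p,q}$, with $E$ trivial, the loop $(f_w,f_{1/4})$ gives a bundle with fiber $(V_{p,q}\times I)_\gamma$ that is trivialized along the whole boundary. Call its monodromy the {\it local class of the first kind}. An embedding of $V_{p,q}\times I$ in $X$ {\it implants} this class in the correspondingly surgered $X$, by extending by the identity. Let $x_j$ be the class implanted by the inclusion of $V_j\times I$. It is the monodromy of the loop $(f_w,f_{1/4})$ of sections of $E$, where now $z=\zeta-c_j$.

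To relate these loops, consider the admissible sections $\zeta-c$, for $c\in\bc-\{c_1,\dots,c_k\}$. Let $c$ run around a large circle. Shrinking the coefficient of $\zeta$ to zero deforms the resulting loop, through admissible sections, to a scalar loop. Next let $c$ run around the circle of radius $\frac14$ about $c_j$. Interpolating linearly between $1$ and $\chi$ deforms this loop, again through admissible sections, to the loop $f_w$. In both cases the second section $g$ may be moved along any path of admissible sections. The large circle is a product of conjugates of the $k$ small ones, and so in $X_\gamma$
\begin{equation}\label{E:first}
\tau^{\pm1}=x_1'\cdots x_k',\qquad\text{with $x_j'$ conjugate to $x_j$.}
\end{equation}

\step{Step 3: Factoring $\tau^2$.}
Now use the invariant framing. Choose a small disk $\Delta$ of regular values about $\pi(\gamma)$, and a ball $D^3\subset\Delta\times I$ with equatorial disk $\Delta\times\{\frac12\}$. The surgery replaces the preimage $S^1\times D^3$ of this ball by $D^2\times S^2$. The action extends by rotating $D^2$, with fixed set $T$. The level $Y\times\{\frac12\}$ becomes an invariant $3$-manifold $Y'$ meeting $T$ in a circle $C$. The action is defined on the whole region between $Y\times\{-1\}$ and $Y'$, so $\tau$ is isotopic to the twist along $Y'$, supported in a thin collar $Y'\times K$.

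The orbit space of $Y'$ is a disk bounded by $C$. Choose disjoint half-disks $H_j$ in it, with diameters on $C$ and with $c_j$ in the interior of $H_j$. The preimage $M_j$ of $H_j$ is bounded by a $2$-sphere $R_j$, on which the circle acts by rotation. The rest $P$ of $Y'$ is a $3$-sphere with $k$ balls $B_j$ removed. A double rotation is null-homotopic in $SO(3)$. Applying a null-homotopy in collars of the $R_j$ deforms the square of the action, as a loop in $\Diff(Y')$, to a product of loops
$$\lambda_j\in\pi_1\Diff_\del(M_j)\qquad\text{and}\qquad\beta\in\pi_1\Diff_\del(P).$$
Here $\lambda_j$ is determined by the action on $M_j$, since $\pi_2\Diff(S^2)=0$ \cite{smale}. Let $y_j$ be the twist of $M_j\times K$ by $\lambda_j$. The preimage in $Y$ of a neighborhood of $\Delta\cup H_j$ is a copy of some $V_{p,q}$, and $y_j$ is implanted from a class in $(V_{p,q}\times I)_\gamma$. Call any class constructed in this way a {\it local class of the second kind}. The claim is that in $X_\gamma$
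\begin{equation}\label{E:second}
\tau^2=y_1\cdots y_k,
\end{equation}
or in other words, that the twist of $P\times K$ by $\beta$ is trivial in $X_\gamma$.

If $k=0$ this is clear, since $\beta$ is then a double rotation of $S^3$. Otherwise, pushing the ball $B_j$ around $P\cup B_j$ gives an exact sequence
$$\pi_2\Fr(P\cup B_j)\longrightarrow\pi_1\Diff_\del(P)\longrightarrow\pi_1\Diff_\del(P\cup B_j),$$
whose first group is $H_2(P\cup B_j)$, generated by the spheres $R_i$ with $i\ne j$. The images of these pushing maps, for all $j$, generate $\pi_1\Diff_\del(P)$. This follows by induction on $k$, starting from Hatcher's theorem that $\Diff_\del(D^3)$ is contractible \cite{hatcher}; the generators for $P\cup B_k$ lift to pushes in $P$ because filling in $B_k$ is surjective on $H_2$. So one may assume that $\beta$ is the push of $B_j$ along a class $\sigma\in H_2(P\cup B_j)$.

Let $Q$ be the closure of $X_\gamma-(M_j\times K)$. It is simply-connected, thanks to the dual sphere $T$. Indeed $M_j\times K$ is a regular neighborhood of the preimage of an arc from $c_j$ to $C$, which is a circle with one $2$-cell attached. By general position, $\pi_1Q$ is normally generated by a meridian of this $2$-cell. The $2$-cell meets $T$ transversely in one point, so the meridian bounds a disk in $Q$.

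Form the simply-connected manifold $\widehat Q$ by attaching the tube $B_j\times K$ to $Q$ along $R_j\times K$. View $\sigma$ as a family of embeddings of $B_j$ parametrized by $[0,1]\times K$. It then defines a loop of level-preserving embeddings of the tube in $(P\cup B_j)\times K\subset\widehat Q$, with ends fixed. Isotopy extension along this loop, carried out level by level, yields the twist by $\beta$. It is thus enough to show that the loop is null-homotopic.

The core arcs of the tubes sweep out the class $\sigma$ in $\pi_2\widehat Q=H_2\widehat Q$. This class is zero, since each $R_i$ with $i\neq j$ bounds $M_i\subset Q$. By Dax's theorem \cite{dax} (see \cite[Theorem 0.3]{gabai:discs}), a loop of properly embedded arcs with fixed ends in a simply-connected $4$-manifold is null-homotopic through embeddings as soon as it sweeps out zero in $\pi_2$. The framings of the arcs give no further obstruction, as $\pi_2SO(3)=0$. This proves \eqref{E:second}.

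\step{Step 4: The local classes are trivial.}
It remains to show that a local class of either kind, implanted by {\sl any} embedding $\iota$ of $V_{p,q}\times I$ in {\sl any} compact simply-connected $4$-manifold $X$, is trivial in the surgered manifold. The proof is by induction on $p$. Note that an ambient isotopy of $\iota$ only conjugates the implanted class.

The map $h(a,b)=(a,ab)$ is an equivariant diffeomorphism $V_{p,q}\to V_{p,q+p}$ preserving the orbit map $z$, so it carries local classes to local classes of the same kind. Also, $h\times\id$ changes the framing of the core circle of $V_{p,q}\times I$ by the generator of $\pi_1SO(3)$. Define
$$e\colon S^1\times D^2\to S^3\subset\bc^2,\qquad e(a,b)=(a,b)\big/\sqrt{1+|b|^2},$$
and regard $S^3\times[-1,1]$ as a concentric shell inside $B^4$, with $S^3\times\{-1\}$ innermost. Choose an embedding $B^4\subset X$ for which $e\times\id$ and $\iota$ induce the same orientation. Homotopic circles in $X$ are isotopic, and a circle has just two framings. Hence $\iota$ is isotopic to $(e\circ h^n)\times\id$ for all integers $n$ of some fixed parity. Choose such an $n$ with $q'=q+np$ satisfying $|q'|\le p$. Since $p\geq2$ is coprime to $q'$, in fact
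$$0<|q'|<p.$$
It now suffices to treat the embedding $e\times\id$ of $V_{p,q'}\times I$ in $B^4$.

This embedding is equivariant for the linear action with weights $(p,q')$ on $S^3$. The Seifert twist for that action is trivial in the surgered $B^4$, because the action extends over the inner ball, which the surgery does not meet. Apply \eqref{E:first} or \eqref{E:second} to this twist, using the given data at the exceptional orbit of multiplicity $p$. If $|q'|=1$ there is no other exceptional orbit, so the given class is trivial; this covers the case $p=2$. If $|q'|>1$ there is exactly one other, of multiplicity $|q'|<p$. Its local class is trivial by induction, and so again the given class is trivial.

Statements A) and B) now follow from \eqref{E:first} and \eqref{E:second}. \qed

\medskip

For boundary twists along Brieskorn spheres, the parity can be read off from the multiplicities.

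\begin{corollary*}
Let $W$ be a compact simply-connected $4$-manifold bounded by a Brieskorn homology sphere $\Sigma(a_1,\dots,a_n)$, and let $\tau$ be its boundary twist.
\begin{itemize}
\item[\bf 1)] If every $a_j$ is odd, or if $W$ is not spin, then $\tau$ is trivial in $W\cs\sss$.
\item[\bf 2)] Otherwise $\tau$ is trivial in $W\cs\sts$, and has order at most two in $W\cs\sss$.
\end{itemize}
\end{corollary*}

\proof
If $W$ is not spin, then $\pi_1\Fr(W)=1$ and $\tau$ is even. So assume that $W$ is spin, and write $Y=\del W$.

If every $a_j$ is odd, then $-1\in S^1$ acts freely on $Y$. The quotient is an orientable $3$-manifold, hence spin, and the unique spin structure on $Y$ is pulled back from it. Therefore both lifts of $-1$ to the spin bundle of $Y$ are involutions. Lifting the flow of the action to that bundle, a half turn is one of these two lifts, so a full turn is the identity. Thus $\tau$ is even.

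If some $a_j=p$ is even, compute the loop of frames on the core of $V_{p,q}$. It is $p$ times a loop that runs once around the core, plus $q$ rotations. Since $q$ is odd, this is nonzero in $\pi_1\Fr(W)=\mathbb Z/2$, and $\tau$ is odd. In each case the theorem applies. \qed

\begin{examples*}
{\bf 1)} If $W$ is positive definite and $Y\ne S^3$, then $\tau$ has infinite order \cite[Theorem 1.1]{kpt}. So in case 1) of the corollary, every nonzero power of $\tau$ needs exactly one stabilization. This applies for instance to any contractible manifold bounded by $\Sigma(3,5,19)$, and such manifolds exist \cite{fickle}. On contractible manifolds bounded by $\Sigma(2,3,13)$ or $\Sigma(2,3,25)$, every nonzero power needs exactly one twisted stabilization, and every nonzero even power needs exactly one untwisted one.

\noindent{\bf 2)} Let $M$ be the Milnor fiber of $x^a+y^b+z^c$, with $a,b,c\geq2$ pairwise coprime, and let $\psi$ be its monodromy. Then $\psi^{abc}=\tau^{\pm1}$, and $\psi$ has infinite order unless $\{a,b,c\}=\{2,3,5\}$ \cite{klmm1,klmm2}. Its action on homology has order $abc$. Hence its order in $M\cs\sss$ is exactly $abc$ if this number is odd, and is $abc$ or $2abc$ otherwise. For $(a,b,c)=(2,3,7)$ the twist survives one stabilization \cite[Theorem 1.7]{kmt}, so $\psi$ has order exactly $84$ in $M\cs\sss$, and $42$ in $M\cs\sts$.

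\noindent{\bf 3)} The exotic twists on closed manifolds in \cite[Theorem 1.10]{kmt} are even, since those manifolds are not spin, and so they need exactly one stabilization. The twists of $S^4$ along $\Sigma(2,3,13)$ and $\Sigma(2,3,25)$, whose triviality is asked about in \cite[Question 1.4]{kmt}, are trivial in $\sts$, and their squares are trivial in $\sss$.

\noindent{\bf 4)} The action with weights $(1,2)$ on $S^3$ gives an odd twist in $S^3\times I$. It interchanges the two spin structures relative to the boundary, and continues to do so after summing with any number of copies of $\sss$. Thus the twisted summand in the theorem cannot in general be traded for any number of untwisted ones.
\end{examples*}

\end{document}
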